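# Embedded contact knot homology and the knot Floer complex

Claude

*Autonomous unpublished manuscript*

## Abstract

The full version of embedded contact knot homology is a bi-filtered chain complex generated by Reeb orbits in the exterior of a knot. Brown conjectured that it has the bi-filtered homotopy type of the knot Floer complex $CFK^+$. Colin, Ghiggini and Honda have since identified the hat versions, which forget every differential that changes filtration level. We prove the full conjecture, for rationally null-homologous knots in arbitrary closed oriented 3-manifolds. The proof recovers both complexes from the twisted Floer complexes of closed manifolds, obtained by large surgery on connected sums of the knot with copies of two fixed auxiliary knots. We deduce Spano's conjecture for knots, and the invariance of embedded contact knot homology for every rational open book.

## Introduction

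### Embedded contact knot homology

Throughout, $M$ is a closed connected oriented 3-manifold, $K\subset M$ is a rationally null-homologous knot with exterior $N$ and meridian $\mu$, and $\mathbb F=\mathbb Z/2$. Intersection with a rational Seifert surface, scaled so that $A(\mu)=1$, defines the *Alexander grading* $A:H_1(N)\to\mathbb Q$.

**Definition 0.1.** A contact form $\alpha$ on $N$, with a regular adapted almost complex structure $J$, is *admissible* if

1. $\partial N$ is a negative Morse-Bott torus foliated by meridians, along which $\alpha$ and $J$ agree to infinite order with $T^2$-invariant models;
2. $\alpha$ is non-degenerate on $\mathrm{int}(N)$; and
3. $A(\gamma)\ge0$ for every Reeb orbit $\gamma$.

For null-homologous knots this is the setting of [CGH0, Theorem 1.1.1]. It also includes the forms which Brown attaches to a rational open book [Br18, §9].

Let $(ECC(N),d_N)$ be the Morse-Bott complex built from the interior orbits and the two distinguished orbits $e_-,h_-\subset\partial N$. Adjoin an elliptic orbit $e_+$ and a hyperbolic orbit $h_+$, both in the class $\mu$, and set
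$$d\Gamma=d_N\Gamma+(1+e_-)\,\Gamma/h_+ + h_-\,\Gamma/e_+ .$$
The resulting complex $ECK(K,\alpha,J)$ is bi-filtered by the multiplicity $i$ of $e_+$ and the Alexander grading $j$. The homology of the associated graded of the column $i=0$ is $\widehat{ECK}$.

The hat version was introduced, in sutured form, by Colin, Ghiggini, Honda and Hutchings [CGHH11], who conjectured that it equals $\widehat{HFK}$. Spano [Sp17] introduced the full complex, computed its Euler characteristic, and conjectured the homology of its rows. Brown [Br18, §11] conjectured that the whole bi-filtered complex is equivalent to $CFK^+$. He checked this for the knots $T(2,n)$ and proved a surgery formula consistent with it.

The hat conjecture was proved for fibred knots in the next-to-extremal grading by Ni [Ni22] and Ghiggini and Spano [GS22], and in general by Colin, Ghiggini and Honda [CGH24]. That theorem identifies the generators of the two reduced complexes. Here we identify the differentials between them: horizontal, vertical and diagonal.

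### The main theorem

**Theorem 0.2.** *Let $(\alpha,J)$ be admissible. After an overall shift of the Alexander grading,*
$$ECK(K,\alpha,J)\simeq CFK^+(-M,K)$$
*as bi-filtered chain complexes. The equivalence matches the splitting over $H_1(M)$ with the splitting over $\mathrm{Spin}^c$ structures and preserves relative homological gradings. For the binding of an integral open book of genus $g$, the shift is by $g$.*

The orientation of $K$ is immaterial here, since reversing it only relabels the $\mathrm{Spin}^c$ structures.

### Other results

The first corollary settles Brown's invariance conjecture [Br18, §14.2], and the second is Spano's conjecture in the case of knots.

**Corollary 0.3.** *For a rational open book, the bi-filtered homotopy type of $ECK(K,\alpha,J)$ is independent of $\alpha$ and $J$.*

**Corollary 0.4.** *The homology of the associated graded of $ECK(K,\alpha,J)$ for the Alexander filtration is isomorphic to $HFK^+(-M,K)$ as a graded $\mathbb F[U]$-module, where $U$ acts by $\Gamma\mapsto\Gamma/e_+$.*

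For a knot in $S^3$, the theorem also computes $\tau$, $\Upsilon$ and the numbers $V_k$ from embedded contact homology.

Brown's conjecture does not ask the equivalence to commute with $U$ at the chain level, and we do not prove this in general. We do prove it when $CFK^\infty$ has a reduced model of the form $Q\otimes\mathbb F[U,U^{-1}]$ for a finite bi-filtered complex $Q$. Call such a knot *split*. L-space knots [OS05] and thin knots [Pe13] are split, as are mirrors and connected sums of split knots.

**Theorem 0.5.** *If $K$ is split, the equivalence in Theorem 0.2 can be chosen to be $U$-equivariant.*

### Structure of proof

Like [Ni22] and [CGH24], we pass to closed manifolds, where the two theories are known to agree. In Section 2 we describe ECH of a large negative surgery on a connected sum, up to terms which we cannot count. In Section 3 we add Borromean summands, so that these terms become acyclic away from the trivial local system. A depth argument then recovers what was lost at that one point. This identifies each Alexander filtration level of the two complexes, with twisted coefficients.

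It remains to compare the maps between the levels. In Section 4 we find a knot whose twisted differentials are $xU$ and $xV$, where $1+x$ is the twisting variable. Connected sum with this knot converts the maps between levels into module structure over the twisting variables, which the closed isomorphism does respect. Section 5 shows that this determines the bi-filtered complex.

## 1. Knot complexes

### 1.1. Complexes over $\mathbb F[U,V]$

Let $\mathbb A=\mathbb F[U,V]$, where $U$ has Alexander and homological degrees $(-1,-2)$ and $V$ has degrees $(1,0)$. Let $\mathbb A^+=\mathbb F[U^{\pm1},V]/U\mathbb A$.

**Definition 1.1.** Let $R$ be a local ring with residue field $\mathbb F$, placed in degree zero. A *knot complex* over $R$ is a free $R[U,V]$-complex with an Alexander grading, bounded below on the generators, and a relative homological $\mathbb Z/\ell$-grading ($\ell$ even, possibly $0$). It is *reduced* if it has finite rank and its differential vanishes modulo $U$, $V$ and the maximal ideal. Knot complexes are always completed with respect to $U$.

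A knot complex $C$ gives a bi-filtered complex $C^\infty$ with generators $[x,i,j]$, where $j=A(x)+i$. A term $U^aV^by$ in $\partial x$ contributes $[y,i-a,j-b]$ to $\partial[x,i,j]$. Write $C^+$ for the quotient $\{i\ge0\}$ and $C^+_s$ for its subcomplex $\{j\le s\}$. Equivalently, $C^+_s$ is the part of $C\otimes_{\mathbb A}\mathbb A^+$ in Alexander grading $s$.

The letter $T$ always denotes a ring $\mathbb F[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$ with $m\geq0$. Suppose that a knot complex over $T$ has finite-dimensional homology modulo $(U,V,x_1,\dots,x_m)$. Then it is homotopy equivalent to a reduced complex, by the homological perturbation lemma. The perturbation series terminates modulo each power of $U$, because the $x_k$ are nilpotent and the generators have Alexander grading bounded below.

### 1.2. The two complexes

Define
$$E(K)=\Lambda[h_+]\otimes ECC(N)\otimes\mathbb A,\qquad \partial=d_N+(e_-+V)\frac{\partial}{\partial h_+}+Uh_- .$$
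Identifying $e_+^i\Gamma$ with $[\Gamma,i,A(\Gamma)+i]$ gives $E(K)^+=ECK(K,\alpha,J)$. The complex is a sum of knot complexes $E(K,\mathfrak a)$ over $\mathfrak a\in H_1(M)=H_1(N)/\mu$. They are graded by the ECH index, with $e_-$ in degree $0$ and $h_\pm$ in degree $1$.

Let $C(K)$ be the knot Floer complex of $K\subset-M$. The plane field $\xi=\ker\alpha$ defines a relative $\mathrm{Spin}^c$ structure $\mathfrak s_\xi$, and $\Gamma\mapsto\mathfrak s_\xi+PD(\Gamma)$ labels the generators of $C(K)$ by elements of $H_1(N)$. Orient $K$ so that adding $\mu$ raises the Alexander grading by one. This labelling defines the summands $C(K,\mathfrak a)$ and normalises their Alexander gradings.

Given loops $\zeta_1,\dots,\zeta_m$ in $\mathrm{int}(N)$, we obtain twisted versions of both complexes over $T$. Each curve or Whitney disc $u$ is weighted by $\prod(1+x_k)^{u\cdot\zeta_k}$.

### 1.3. Results used in the proof

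**Theorem 1.2** (Taubes; Hutchings and Taubes; Colin, Ghiggini and Honda). *Let $\lambda$ be a non-degenerate contact form on a closed connected manifold $Y$, with kernel $\xi$. Let $\Gamma\in H_1(Y)$ and let $R$ be an $\mathbb F[H_2(Y)]$-algebra.*

1. *$ECC(Y,\lambda,\Gamma;R)$ and $CF^+(-Y,\mathfrak s_\xi+PD(\Gamma);R)$ are homotopy equivalent as relatively graded $R$-complexes.*
2. *If $\lambda'$ is non-degenerate and $\kappa^{-1}<\lambda'/\lambda<\kappa$, there are maps $ECH^L(\lambda;R)\to ECH^{\kappa L}(\lambda';R)$ and $ECH^L(\lambda';R)\to ECH^{\kappa L}(\lambda;R)$. They commute with the maps induced by inclusion, and their composites are induced by inclusion.*

Since we need twisted coefficients at the chain level, we indicate the sources. For a form adapted to an open book, (1) is given by the chain map $\Phi^+$ of [CGH3, Theorem 1.0.1]. Its twisted version is stated in the remark following that theorem; see also [CGH1, Theorem 1.2.2]. The passage to other forms, and part (2), come from the chain maps of [Ta10] and [HT13, Theorem 1.9], with instantons weighted by their relative homology classes.

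Finally, a complex $P$ of free modules over a ring of finite global dimension, such as $\mathbb F[H_2(Y)]$, is *K-projective*: the functor $\mathrm{Hom}(P,-)$ preserves quasi-isomorphisms. Hence these quasi-isomorphisms are homotopy equivalences and survive any change of coefficients. K-projectivity also survives a change of coefficients.

**Theorem 1.3** ([CGH24, Theorem 1.3]; [CGH0, §10.2] and [KS13]). *The sutured ECH of $N$ with two meridional sutures is isomorphic to $\widehat{HFK}(-M,K)$. Theorem 1.2(2) holds over $\mathbb F$ for sutured contact forms which agree near the boundary.*

**Theorem 1.4** ([OS11, Theorems 4.1 and 5.1]). *The knot Floer complex of a connected sum is the tensor product of the complexes of the summands. Fix a relative $\mathrm{Spin}^c$ structure. For large positive surgery, $CF^+$ in the $\mathrm{Spin}^c$ structure extending it is homotopy equivalent to the corresponding quotient $C^\infty\{i\ge0\text{ or }j\ge s\}$.*

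Both equivalences count holomorphic triangles, and the proofs apply unchanged when the triangles are weighted by loops in the exterior (c.f. [Fi09, §5]).

## 2. Large negative surgery on a connected sum

The $S^1$-invariant model in this section is of the kind used in [HS05], [CGH0] and [Br18].

### 2.1. A contact form on the surgered manifold

Let $K_1,\dots,K_r$ be knots with admissible data on their exteriors $N_\nu$, scaled so that the boundary orbits have action $1$. Let $F$ be a connected oriented surface of genus $G\ge1$ with $r$ boundary circles. Form
$$Y=(S^1\times F)\cup N_1\cup\dots\cup N_r$$
by gluing fibres to meridians and the components of $\partial F$ to longitudes.

Let $D\subset F$ be a small generic disc and $X=Y\smallsetminus(S^1\times\mathrm{int}\,D)$. Then $X$ is the exterior of $K_1\#\cdots\#K_r\#B^{\#G}$, where $B\subset\#^2(S^1\times S^2)$ is the Borromean knot. The gradings $A$ extend to $H_1(X)$, and $Y$ is $(-n)$-surgery on this connected sum, where $n=A(\partial D)$. We can make $n$ arbitrarily large by changing the longitude of $N_1$.

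Along $\partial N_\nu$ the contact form agrees to infinite order with
$$f(y)\big(dt+g(y)\,d\theta\big),\qquad f(0)=1,\quad f'(0)=0,\quad f''(0)>0,$$
where $t$ is the fibre coordinate. The total integral of $g\,d\theta$ over $\partial F$ is $n$ plus a constant. So for large $n$ these forms extend to a 1-form $\beta$ on $F$ with $d\beta>0$.

Extend $f$ over $F$ so that on the interior it is Morse and greater than $1$. We take one maximum $e_{\max}$, one minimum $e_{\min}$, and saddles $c_1,\dots,c_r,a_1,\dots,a_{2G}$. Extend the conformal structures which the $J_\nu$ define along $\partial F$. We make these choices so that

- the descending lines of $c_\nu$ end at $e_{\min}$ and at a generic point of the $\nu$-th boundary circle, and
- the descending lines of the $a_k$ form a standard system of $2G$ loops based at $e_{\min}$.

Let $f_\delta=\psi_\delta\circ f$, where $\psi_\delta$ is the identity near $1$, $0<\psi_\delta'\le1$, and $\psi_\delta'=\delta$ on $[1+\delta,\infty)$. The form $f_\delta(dt+\beta)$ extends the $\alpha_\nu$ to a contact form $\lambda_\delta$ on $Y$. These forms have the same kernel $\xi$ and uniformly bounded ratios. The conformal structure on $TF\cong\xi$ extends the $J_\nu$ to an adapted $J$ which is $S^1$-invariant on $S^1\times F$.

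The Reeb flow projects to $F$ along level curves of $f$, with speed $O(|df_\delta|)$. As $\delta\to0$ we have $f_\delta\to1$ in $C^1$, and in $C^2$ near the interior critical points. So for fixed $L$ and small $\delta$, every orbit of action less than $L$ over $\mathrm{int}(F)$ covers a critical fibre. Its Conley-Zehnder index in the product trivialization is the Morse index minus one.

Define the *limiting action* of an orbit set by giving each critical fibre action $1$. Action bounds are always chosen outside the discrete set of limiting actions. For small $\delta$ the two actions then select the same orbit sets.

**Convention 2.1.** To define $ECC(Y,\lambda_\delta)$ we make a small non-degenerate perturbation as in [Br18, §5], replacing each $\partial N_\nu$ by its orbits $e_-$ and $h_-$, and we make $J$ generic. The perturbation is chosen last and is omitted from the notation.

### 2.2. A filtration on the surgery complex

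Let $S$ be the localization of $\mathbb F[z_1,\dots,z_{2G}]$ at the origin, and put $R=T\otimes S$. Besides the loops in the $N_\nu$, we twist by loops in $F$ dual to the loops of the $a_k$, with variables $1+z_k$.

**Definition 2.2.** A *Borromean complex* is a tensor product of $G$ knot complexes over $S$, of the following form. The $k$-th factor has four generators, whose Alexander and homological gradings are both $0,1,1,2$. Its differential is $U\varphi+V\psi$, where $\varphi$ and $\psi$ are matrices over $S$, each isomorphic to the Koszul differential on $(z_{2k-1},z_{2k})$.

**Proposition 2.3.** *Fix $L$ and let $\delta$ be small. Each term of the differential on $ECC^L(Y,\lambda_\delta;R)$ lowers the class in $H_1(X)$ by $b[\partial D]$ for some $b\ge0$. The terms with $b=0$ give the part of*
$$E(K_1)\otimes\cdots\otimes E(K_r)\otimes\mathbb B\otimes\mathbb A^+$$
*with limiting action less than $L$, where $\mathbb B$ is a fixed Borromean complex on the generators $\Lambda[a_1,\dots,a_{2G}]$. Here $c_\nu$ corresponds to the $\nu$-th copy of $h_+$, and $e_{\max}^ie_{\min}^k$ to $U^{-i}V^k$. The identification preserves relative gradings.*

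*Proof.* Let $b$ be the intersection number of a relative homology class with the fibre over the centre of $D$. Removing a neighbourhood of this fibre shows that the ends satisfy $[\Gamma_+]-[\Gamma_-]=b[\partial D]$.

We first study the unperturbed $J$. The plane field $\langle\partial_t,J\partial_t\rangle$ is integrable [Br18, §10.2], and its leaves foliate $\mathbb R\times S^1\times F$. They are the trivial cylinders over critical and boundary fibres, together with holomorphic cylinders over gradient lines of $f$. They have $b=0$, and the non-trivial ones are regular by automatic transversality [We10].

Let $u$ be a connected simple curve which is not a leaf and whose ends have action less than $L$. Let $v$ be a leaf running from $e_{\max}$ either to $e_{\min}$ or to a boundary orbit which is not an end of $u$. Such leaves are dense. We have
$$u\cdot v=b(u)+\mathrm{lk}_+-\mathrm{lk}_- .$$
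Here $\mathrm{lk}_+$ is the linking number, in the product trivialization, of the positive ends of $u$ and $v$ at $e_{\max}$, and $\mathrm{lk}_-$ is that of their negative ends at $e_{\min}$. The Conley-Zehnder indices there are $1$ and $-1$, so the winding bounds of [Hu14, §5.1] give $\mathrm{lk}_+\le0\le\mathrm{lk}_-$. Hence $b(u)\ge u\cdot v\ge0$.

If $b(u)=0$ then $u$ misses every such $v$. An isolated intersection with one leaf persists for nearby leaves, so $u$ misses all leaves and lies over some $\mathrm{int}(N_\nu)$.

After a small perturbation, every curve of action less than $L$ is close to a Morse-Bott building in the same relative class, so it has $b\ge0$. If $b=0$, each component of the building covers a leaf or lies over some $\mathrm{int}(N_\nu)$. In particular all non-trivial ends at Morse-Bott tori are one-sided. By [Br18, §10.1], such a building of index one has a single non-connector component, which is simple. By [CGH0, Theorem 4.4.3], the count of these buildings equals the perturbed count in each relative class.

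The components in $N_\nu$ contribute $d_{N_\nu}$. The leaves contribute the twisted Morse differential of $f$. Up to units in the terms involving the $z_k$, this is
$$c_\nu\mapsto e_{\min}+e_-^{(\nu)},\qquad a_k\mapsto z_ke_{\min},$$
$$e_{\max}\mapsto\sum_\nu h_-^{(\nu)}+\sum_k(z_{2k}a_{2k-1}+z_{2k-1}a_{2k}).$$
The two lines from $e_{\max}$ to $c_\nu$ cancel.

A class with $b=0$ is a sum of classes in the $N_\nu$ and vertical annuli. The ECH index is additive over these, and an annulus contributes the difference of the Morse indices at its ends. Hence the gradings agree, and the terms above persist when trivial cylinders are added. This gives the stated complex. ∎

### 2.3. The hat version is finite-dimensional

For null-homologous knots and suitable forms, the following is contained in [CGH0, Theorem 10.3.2] and Theorem 1.3. We need it for all admissible data.

**Lemma 2.4.** $\dim\widehat{ECK}(K,\alpha,J)\le\dim\widehat{HFK}(-M,K)$.

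*Proof.* Let $F_0$ be the rectangle $[-2,2]_\sigma\times[-1,1]_\tau$ with a small disc around $(1,0)$ removed, and glue $S^1\times F_0$ to $N$ as above. Near the outer boundary, $\sigma\,dt+d\tau$ is adapted to two meridional sutures. Where $\sigma>0$ it equals $f(dt+\beta)$ with $f=\sigma$ and $\beta=d\tau/\sigma$.

For a suitable longitude we can change $\beta$ and $f$ near the removed disc, so that the form extends $\alpha$ and the only interior critical point of $f$ is a saddle $c$. The closed level curves of $f$ are those enclosed by the separatrix loop of $c$. Flatten $f$ near the enclosed region as in §2.1. This gives forms $\lambda_\delta$ with uniformly bounded ratios. For small $\delta$, their orbits of action less than $L$ are those of $N$ and the covers of $c$.

A fibre can now be pushed into the outer boundary, so every curve has $b=0$. By the Blocking and Trapping Lemmas [Br18, §7.3], no curve crosses $\partial N$ and all non-trivial ends there are negative. Since $c$ is hyperbolic, a contributing curve outside $N$ runs from $c$ to a single meridian. As in Proposition 2.3, the sutured complex below action $L$ is therefore the corresponding part of
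$$Z=\big(\Lambda[c]\otimes ECC(N),\ d_N+\varepsilon\,e_-\,\partial/\partial c\big)$$
for some $\varepsilon\in\mathbb F$. Take a sequence $\delta\to0$ along which $\varepsilon$ is constant.

Suppose $\dim H(Z)\ge k$. Then for some $L$ the map $H(Z^{<L})\to H(Z^{<L'})$ has rank at least $k$ for all $L'$. By Theorem 1.3, for large $L'$ this map factors through $ECH^{\kappa L}(\lambda_{\delta_0})\to ECH^{L'/\kappa}(\lambda_{\delta_0})$, with $\kappa$ and $\delta_0$ fixed. Letting $L'\to\infty$ gives $k\le\dim\widehat{HFK}$.

If $\varepsilon=1$ then $H(Z)=\widehat{ECK}$. If $\varepsilon=0$ then $\dim H(Z)=2\dim H(ECC(N))\ge\dim\widehat{ECK}$. ∎

From now on $E(K,\mathfrak a)$ and $C(K,\mathfrak a)$ denote reduced models. All but finitely many of them are zero.

## 3. Comparing the filtration levels

Fix classes $\mathfrak a_\nu$ and put
$$E_\#=\bigotimes_\nu E(K_\nu,\mathfrak a_\nu),\qquad C_\#=\bigotimes_\nu C(K_\nu,\mathfrak a_\nu),$$
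with coefficients in $T$. Let $\Gamma_s\in H_1(X)$ be the class with components $\mathfrak a_\nu$ and Alexander grading $s$. We call an $R$-linear chain map a *punctured equivalence* if it becomes a quasi-isomorphism on inverting any one of the $z_k$.

### 3.1. Localization

**Lemma 3.1.** *Let $Z$ be a reduced knot complex over $T$ and $\mathbb B$ a Borromean complex. After inverting any $z_k$, the complex $(Z\otimes\mathbb B)^\infty\{j>s\}$ is acyclic for all $s$, and $(Z\otimes\mathbb B)^+_s$ is acyclic for large $s$.*

*Proof.* Each row and each column of $(Z\otimes\mathbb B)^\infty$ has a contractible Koszul complex as a tensor factor. Hence $\{j>s\}$ and $\{i\ge0\}$ are acyclic. Once $s$ exceeds the gradings of the generators, $(Z\otimes\mathbb B)_s^+$ is the kernel of the projection $\{i\ge0\}\to\{j>s\}$. ∎

**Proposition 3.2.** *There are a Borromean complex $\mathbb B'$ and a constant $s_0$, depending only on $r$ and $G$, with the following property. For each $s$ and all large $n$ there is a punctured equivalence*
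$$(C_\#\otimes\mathbb B')^+_{s+s_0}\to CF^+(-Y,\mathfrak s_\xi+PD(\Gamma_s);R).$$

*Proof.* The group $\widehat{HFK}(B)$ has ranks $1,2,1$, and its two gradings agree [OS04a, §9]. So the differential of its reduced twisted complex has the form $U\varphi+V\psi$. Each of $\varphi$ and $\psi$ is a minimal model for the twisted $\widehat{CF}$ of $\#^2(S^1\times S^2)$, which is a Koszul complex. Thus $B^{\#G}$ has a Borromean complex $\mathbb B'$.

The plane field $\xi$ is obtained from the fields $\ker\alpha_\nu$ by gluing on a field transverse to the fibres. In [OS11], connected sum and Dehn filling of relative $\mathrm{Spin}^c$ structures are likewise given by gluing on fixed fields, over $S^1\times(\text{pair of pants})$ and over a solid torus. These fields do not depend on a choice of longitudes, so they differ from ours by fixed multiples of the fibre. Theorem 1.4 therefore identifies the target with
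$$(C_\#\otimes\mathbb B')^\infty\{i\ge0\text{ or }j>s+s_0\}.$$
This contains $(C_\#\otimes\mathbb B')^+_{s+s_0}$ with quotient $\{j>s+s_0\}$, and Lemma 3.1 applies. ∎

**Proposition 3.3.** *For each $s$ and all large $n$, there are $\delta>0$ and a punctured equivalence*
$$(E_\#\otimes\mathbb B)^+_s\to ECC(Y,\lambda_\delta,\Gamma_s;R).$$

*Proof.* Let $\mathcal G_m$ be the summand of the tensor product in Proposition 2.3 lying in the class $\Gamma_s+m[\partial D]$, with no action bound. It has Alexander grading $s+mn$ and is independent of $\delta$. Take $n$ large. Then $\mathcal G_m=0$ for $m<0$, by Definition 0.1(3). For $m>0$, Lemmas 2.4 and 3.1 show that $\mathcal G_m$ is acyclic after inverting any $z_k$.

Put $P=(E_\#\otimes\mathbb B)_s^+$. The homotopy equivalence $P\to\mathcal G_0$ has image of bounded action. For large $L$ and small $\delta$ we therefore have chain maps
$$P\to\mathcal G_0^{<L}\subset ECC^L(Y,\lambda_\delta,\Gamma_s;R).$$
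Write $\mathcal Q^L$ for the quotient by $\mathcal G_0^{<L}$. Now invert some $z_k$. The coefficient ring is Noetherian, and all action-bounded complexes are finitely generated. We make three observations, in each of which *the action bounds are independent of $\delta$*.

(a) *Some $ECH^{L}$ surjects onto $ECH$. Also, for each $L$ there is an $L'$ such that the kernel of $ECH^L\to ECH$ dies in $ECH^{L'}$.* For one fixed $\delta_0$ this follows from finite generation, since $ECH$ is finitely generated by Theorem 1.2(1) and Proposition 3.2. Theorem 1.2(2) transfers it to all $\delta$.

(b) *For each $L$ there is an $L'$ such that $H(\mathcal Q^L)\to H(\mathcal Q^{L'})$ is zero for small $\delta$.* Only finitely many $m$ occur in $\mathcal Q^L$. The top component of a cycle bounds in $\mathcal G_m$, below an action depending only on $m$ and $L$. Subtract the corresponding boundary and repeat.

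(c) *For each $L$ there is an $L'$ such that the image of $H(\mathcal G_0^{<L})$ in $H(\mathcal G_0^{<L'})$ lies in the image of $H(P)$.* This holds because $H(P)\cong H(\mathcal G_0)$.

By (a), every class in $ECH$ has a representative of uniformly bounded action. By (b) it is homologous to a cycle in $\mathcal G_0$, and by (c) to one from $P$.

Conversely, suppose that a class in $H(P)$ dies in $ECH$. By (a) it dies below a uniform action $L$, so its image in $H(\mathcal G_0^{<L})$ comes from $H(\mathcal Q^L)$ under the connecting map. By (b) it vanishes in $H(\mathcal G_0)=H(P)$.

Only finitely many action bounds have been used, for finitely many $z_k$. Choose $\delta$ small enough for the largest. ∎

We can now dispose of $s_0$. Take $T=\mathbb F$ and pass to the fraction field of $S$. The two propositions and Theorem 1.2 identify the homologies of $(E_\#\otimes\mathbb B)^+_s$ and $(C_\#\otimes\mathbb B')^+_{s+s_0}$ for every $s$. On each side the differential vanishes on the lowest non-zero level. So either $E_\#$ and $C_\#$ both vanish, or their lowest Alexander gradings differ by $s_0$.

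Shift the Alexander grading of $C(K)$, once and for all, so that $s_0=0$ when $r=G=1$. Then the lowest gradings of $E(K,\mathfrak a)$ and $C(K,\mathfrak a)$ always agree. The same follows for tensor products, so $s_0=0$ in general.

### 3.2. Filling in the puncture

The next lemma says that a complex which is short compared with the dimension of $S$ is determined by its localizations. Its proof uses the standard ghost argument (c.f. [ABI07] for the relation between such filtrations and depth).

**Lemma 3.4.** *Let $P$ and $P'$ be finite free K-projective $R$-complexes. Suppose that each has a basis with weights in $\{0,\dots,w\}$, such that the differential does not raise weight and its weight-preserving part has coefficients in $T$. Suppose that $G>2w+1$, and that $P$ and $P'$ admit punctured equivalences to a common complex. Then $P\simeq P'$.*

*Proof.* Let $\check C^p=\bigoplus_{|I|=p+1}S[z_I^{-1}]$ be the terms of the Čech complex. Write $\check C_p$ for the truncation $(\check C^0\to\dots\to\check C^p)$, and $D_p$ for $(S\to\check C^0\to\dots\to\check C^p)$, with $D_{-1}=S$. The $z_k$ form a regular sequence, so for $p<2G$ the complex $D_p$ has homology only in its last term. Hence each projection $D_{p}\to D_{p-1}$ is zero on homology.

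Let $P_1,P_2\in\{P,P'\}$ and put $\mathcal H=\mathrm{Hom}_R(P_1,P_2)$. The weights give $\mathcal H$ a filtration with $m=2w+1$ steps, whose graded pieces have the form $(\mathbb F\text{-complex})\otimes S$. The map $\mathcal H\otimes_S D_p\to\mathcal H\otimes_S D_{p-1}$ is zero on the homology of each graded piece, so it lowers the filtration level of every homology class. A composite of $m$ such maps is therefore zero on homology.

Apply this to $D_m\to S$ and to $D_{2m}\to D_m$, and use the long exact sequence relating $D_p$, $S$ and $\check C_p$. The first application shows that $H(\mathcal H)$ injects into $H(\mathcal H\otimes\check C_m)$. The second identifies the image:
$$H(\mathcal H)\cong\mathrm{Im}\big(H(\mathcal H\otimes\check C_{2m})\to H(\mathcal H\otimes\check C_m)\big).$$

A punctured equivalence becomes a quasi-isomorphism on tensoring with $\check C_p$. Since $P_1$ is K-projective, the right-hand side is unchanged when $P_2$ is replaced by the common complex. We obtain an isomorphism $H(\mathrm{Hom}(P_1,P))\cong H(\mathrm{Hom}(P_1,P'))$ which is natural in $P_1\in\{P,P'\}$. Yoneda's lemma completes the proof. ∎

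**Theorem 3.5.** *The relative homological gradings of $E_\#$ and $C_\#$ can be aligned so that, for every $s$, there is a graded homotopy equivalence $(E_\#)^+_s\simeq(C_\#)^+_s$ over $T$.*

*Proof.* Assume that the complexes are non-zero, and shift so that their lowest Alexander grading is $0$. Fix $d\geq 0$, take $G>4d+1$, and put
$$P=(E_\#\otimes\mathbb B)^+_d,\qquad P'=(C_\#\otimes\mathbb B')^+_d .$$
These are K-projective, since up to homotopy they come from complexes of free modules over a Laurent polynomial ring.

Give the basis element $x\otimes b\otimes U^{-i}V^k$ the weight $2i+A(b)$, which lies between $0$ and $2d$. The terms $U\varphi$ and $V\psi$ lower weight. All other terms have coefficients in $T$ and do not raise it. By Propositions 3.2 and 3.3, Theorem 1.2 and Lemma 3.4, we have $P\simeq P'$.

Setting all $z_k=0$ kills the Borromean differentials. For some alignment of the gradings we obtain
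$$\bigoplus_{k=0}^d\big((E_\#)^+_{d-k}[k]\big)^{\oplus\binom{2G}{k}}\simeq\bigoplus_{k=0}^d\big((C_\#)^+_{d-k}[k]\big)^{\oplus\binom{2G}{k}} .$$
These complexes are not contractible, and the degrees of their generators lie in a finite set independent of $G$. So one alignment occurs for infinitely many $G$.

Finite free $T$-complexes satisfy the Krull-Schmidt theorem up to homotopy. The multiplicity of any indecomposable on either side is a polynomial in $G$, and the polynomials $\binom{2G}{k}$ are linearly independent. Hence $(E_\#)^+_s\simeq(C_\#)^+_s$ for all $s\le d$, with a single alignment. Only finitely many alignments work for $s=0$, so one of them works for every $d$. ∎

## 4. A test knot

Over $T=\mathbb F[x]/(x^2)$, define two knot complexes, each with generators $q$ and $p$ in bidegrees $(0,0)$ and $(1,1)$:
$$\mathbb K_V:\ \partial p=xV\,q,\qquad\qquad\mathbb K_U:\ \partial q=xU\,p .$$

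Let $M_*$ be the result of $(1,0,2)$-surgery on the Borromean rings, and let $K_*$ be the core of the third surgery torus. Then $H_1(M_*)=\mathbb Z\oplus\mathbb Z/2$, and $K_*$ generates the torsion. Integer surgery on two of the rings turns the remaining one into a fibred knot of genus one. Hence $M_*$ is a torus bundle, and $K_*$ is the binding of a rational open book. In particular $K_*$ carries admissible data. We twist by a loop with intersection number one with the torus fibre.

**Proposition 4.1.** *There are classes $\mathfrak a_U,\mathfrak a_V\in H_1(M_*)$ such that, up to grading shifts,*
$$E(K_*,\mathfrak a_U)\cong C(K_*,\mathfrak a_U)\cong\mathbb K_U,\qquad E(K_*,\mathfrak a_V)\cong C(K_*,\mathfrak a_V)\cong\mathbb K_V .$$

*Proof.* We begin with knot Floer homology. Apply the surgery exact triangle to the second ring. With coefficient $\infty$, the knot $K_*$ becomes a core of $\mathbb{RP}^3$, for which $\widehat{HFK}$ has rank $2$. With coefficient $1$, it becomes the dual knot of $2$-surgery on the right-handed trefoil. This also has rank $2$, since the surgery is an L-space surgery with coefficient at least twice the genus [He11, Ra07]. So $\widehat{HFK}(K_*)$ has rank at most $4$.

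Since $b_1(M_*)=1$, each of the two torsion $\mathrm{Spin}^c$ structures $\mathfrak s_0,\mathfrak s_1$ has $\widehat{HF}$ of rank at least $2$. The reduced complex therefore has rank exactly $2$ in each of them and vanishes elsewhere.

Work first over $\mathbb F[x]_{(x)}$. As this is a domain, a complex of rank two has at most one arrow, with coefficient $uU^aV^b$ say. The fully twisted $HF^\infty$ is $\mathbb F[U,U^{-1}]$ [OS04b, Theorem 10.12], so $u$ is a unit multiple of $x$.

Put $m_k=\dim HF^+(-M_*,\mathfrak s_k;\mathbb F(x))$. Setting $V=1$ or $U=1$ gives the Floer complex for one or other basepoint, and the two corresponding $\mathrm{Spin}^c$ structures differ by $PD[K_*]$. So $(a,b)=(m_0,m_1)$ in one summand and $(m_1,m_0)$ in the other. For a torus bundle $m_0+m_1=1$ [AP10, Le13]. The two summands are therefore $\mathbb K_U$ and $\mathbb K_V$, and this defines $\mathfrak a_U$ and $\mathfrak a_V$.

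Now let $E$ be the embedded contact complex in either class, with lowest Alexander grading $0$, and apply Theorem 3.5. Modulo $x$, the homology of $E^+_0$ has rank one, and that of $E^+_1$ has rank one in each of the degrees $0,1,2$. So $E$ has rank at least two in both classes, and Lemma 2.4 forces equality.

It follows that $E$ has generators $q$ and $p$ in bidegrees $(0,0)$ and $(1,1)$, and that
$$\partial p=vV\,q,\qquad\partial q=uU\,p,\qquad u,v\in\{0,x\}.$$
The homology of $E^+_1$ is $T/(v)$ in degree $0$ and $\ker(u)$ in degree $2$. Theorem 3.5 over $T$ now shows that $u$ and $v$ are the same as in knot Floer homology. ∎

## 5. Proof of the main theorem

Fix $\mathfrak a$, and write $E=E(K,\mathfrak a)$ and $C=C(K,\mathfrak a)$ for the reduced complexes over $\mathbb F$. We may assume that both are non-zero, with lowest Alexander grading $0$.

### 5.1. Ranks of maps between test complexes

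Let $\phi:Z\to Z'$ be a degree-preserving map of finite free $\mathbb A$-complexes. Define
$$\rho_C(\phi)=\sum_{s,m}\mathrm{rank}\Big(H_m\big((C\otimes Z)^+_s\big)\to H_m\big((C\otimes Z')^+_s\big)\Big)\,\mathsf t^s\mathsf q^m ,$$
and define $\rho_E$ in the same way. These are Laurent series in $\mathsf t$, with $\mathsf q^\ell=1$.

Fix $w\ge0$. Let $\mathbb K=\mathbb K_V^{\otimes w}\otimes\mathbb K_U^{\otimes w}$, with variables $x_1,\dots,x_w$ and $y_1,\dots,y_w$ respectively, and let $T$ be the corresponding ring. Apply Theorem 3.5 to $K$ and $2w$ copies of $K_*$, and align the gradings of $E$ and $C$ accordingly. By Proposition 4.1,
$$\rho_E(\mathbb K\otimes_T\phi)=\rho_C(\mathbb K\otimes_T\phi)\tag{5.1}$$
for every map $\phi$ of finite-dimensional differential graded $T$-modules.

**Definition 5.2.** A *grid complex* is a finite free complex $Z=\bigoplus_{(i,j)\in\mathbb Z^2}Z_{ij}\otimes\mathbb A$, with $Z_{ij}$ in Alexander grading $i+j$ and with differential $\partial_0+U\partial_U+V\partial_V$. The three $\mathbb F$-linear operators are required to change $(i,j)$ by $(0,0)$, $(1,0)$ and $(0,-1)$ respectively. A map of grid complexes is a chain map sending $Z_{ij}$ to $Z'_{ij}$.

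**Lemma 5.3.** *If $\phi$ is a map of grid complexes supported in a box with sides at most $w$, then $\rho_E(\phi)=\rho_C(\phi)$.*

*Proof.* We use induction on the size of the box, which we translate to $[0,u]\times[0,v]$.

Make $Z^\flat=\bigoplus Z_{ij}$ into a $T$-module with differential $\partial_0$, as follows. The variable $x_k$ acts by $\partial_V$ on the summands with $j=k$, and $y_k$ acts by $\partial_U$ on those with $i=k-1$. Both act by zero elsewhere. The relations of $T$ hold because $\partial_U$ and $\partial_V$ commute and square to zero. Lower both gradings of $Z_{ij}$ by $i+j$, so that the variables have degree zero.

The variables $x_k$ with $k>v$ and $y_k$ with $k>u$ act by zero. Their factors in $\mathbb K$ multiply both sides of (5.1) by a power of the unit $1+\mathsf q\mathsf t$, so we discard them. The remaining factors have a basis indexed by subsets $I\subset\{1,\dots,u\}$ and $J\subset\{1,\dots,v\}$, which record the occurrences of $p$. On $\mathbb K\otimes_TZ^\flat$,

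- the term $V\partial_V$ sends $(J,j)$ to $(J\smallsetminus\{j\},j-1)$ if $j\in J$, and vanishes otherwise;
- the term $U\partial_U$ sends $(I,i)$ to $(I\cup\{i+1\},i+1)$ if $i<u$ and $i+1\notin I$, and vanishes otherwise.

The first rule partitions the pairs $(J,j)$ into chains, each projecting bijectively to an interval of values of $j$. Exactly one chain covers all of $[0,v]$, namely the one with $J=\{1,\dots,j\}$. The second rule does the same for the pairs $(I,i)$.

So $\mathbb K\otimes_TZ^\flat$ is the direct sum of one copy of $Z$ and shifted copies of the restrictions of $Z$ to smaller boxes. The decomposition is natural in $Z$, and the lemma follows from (5.1) by induction. ∎

### 5.2. Recovering the bi-filtered complex

For a box $\square\subset\mathbb Z^2$, let $C_\square$ be the subquotient of $C^\infty$ spanned by the generators in $\square$. Write $[Q,Q']$ for the space of bi-filtered homotopy classes of degree-preserving bi-filtered chain maps.

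**Proposition 5.4.** *For every box $\square$, the relatively graded bi-filtered complexes $E_\square$ and $C_\square$ are isomorphic.*

*Proof.* Take $w$ larger than the sides of $\square$. Let $Q$ be a finite bi-filtered complex with generators in $\square$, and write $\mathcal F_{ij}Q$ for its filtration levels. Define
$$\mathcal M(Q)=\bigoplus_{(i,j)\in\square}(\mathcal F_{ij}Q)^* .$$
Place the $(i,j)$ summand at grid position $(i,-j)$ and raise its homological grading by $2i$. Restriction to $\mathcal F_{i-1,j}$ and to $\mathcal F_{i,j-1}$ defines commuting operators $U_{\mathcal M}$ and $V_{\mathcal M}$, taken to be zero when they leave the box. This makes $\mathcal M(Q)$ a differential graded $\mathbb A$-module.

The part of $C\otimes_{\mathbb A}\mathcal M(Q)$ in Alexander grading zero has one copy of $(\mathcal F_{ij}Q)^*$ for each generator $[x,i,j]$ of $C_\square$. It is the dual of the complex of bi-filtered maps $C_\square\to Q$.

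Next form the Koszul resolution
$$Z(Q)=\mathcal M(Q)\otimes\Lambda[h,c]\otimes\mathbb A,\qquad\partial=\partial_{\mathcal M}+(U_{\mathcal M}+U)h+(V_{\mathcal M}+V)\frac{\partial}{\partial c}.$$
Place $h$ at $(1,0)$ and $c$ at $(0,1)$, both in homological degree one. Then $Z(Q)$ is a grid complex, depending functorially on $Q$.

On $\mathcal M(Q)\otimes_{\mathbb F}\mathbb A^+$ the map $V_{\mathcal M}+V$ is injective. On its cokernel, $U_{\mathcal M}+U$ is surjective with kernel isomorphic to $\mathcal M(Q)$. Hence $C\otimes Z(Q)\otimes\mathbb A^+$ is naturally quasi-isomorphic to $C\otimes\mathcal M(Q)$, and likewise for $E$. Lemma 5.3 now gives:

$(*)$ For every bi-filtered chain map $\phi:Q\to Q'$, the induced maps $[E_\square,Q]\to[E_\square,Q']$ and $[C_\square,Q]\to[C_\square,Q']$ have the same rank.

We finish with a version of the argument of Auslander and Bongartz [Bo89]. Let $\phi:E_\square^{\oplus m}\to C_\square$ be given by a basis of $[E_\square,C_\square]$, so that $\phi$ is surjective on $[E_\square,-]$. Applying $(*)$ to $\phi$ and to the identity of $C_\square$ shows that $\phi$ is also surjective on $[C_\square,-]$. So there is a map $\psi$ with $\phi\psi$ homotopic to the identity.

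Since $C_\square$ is reduced, a null-homotopic endomorphism of it is nilpotent. Hence $\phi\psi$ is an automorphism, and $C_\square$ is a direct summand of $E_\square^{\oplus m}$. If $C_\square\ne0$, the Krull-Schmidt theorem shows that $C_\square$ and $E_\square$ have a common non-zero summand. Cancelling it preserves $(*)$, so by induction we may assume that $C_\square=0$. Then $(*)$ gives $[E_\square,E_\square]=0$, and so $E_\square=0$. ∎

*Proof of Theorem 0.2.* For each $m$, the set of homogeneous bi-filtered isomorphisms over the box $[-m,m]^2$ is finite, and it is non-empty by Proposition 5.4. An isomorphism over one box induces one over every smaller box. By König's lemma there is a compatible system of them, which defines an isomorphism $C^\infty\cong E^\infty$ of the completed bi-filtered complexes.

Passing to the quotients $\{i\ge0\}$ gives $C^+\cong E^+$. Now sum over $\mathfrak a$. The shift of Alexander grading fixed in §3.1 is independent of $\mathfrak a$. For an integral open book, the lowest grading of $\widehat{ECK}$ is $0$, where it is generated by the empty set, and that of $\widehat{HFK}$ is $-g$. ∎

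*Proof of Corollary 0.3.* For a rational open book the lowest grading of $\widehat{ECK}$ is again $0$. So the shift, like $CFK^+$ itself, is independent of $\alpha$ and $J$. ∎

*Proof of Corollary 0.4.* In either theory, the map $U^k$ from row $j$ to row $j-k$ is identified with the projection of row $j$ onto its part with $i\ge k$. By Theorem 0.2 these maps have the same graded ranks on homology. Such ranks determine an Alexander-graded $\mathbb F[U]$-module with finite-dimensional pieces. ∎

### 5.3. Equivariance for split knots

The following is an argument from covering theory (c.f. [GG82]).

*Proof of Theorem 0.5.* Write $C^\infty$ as the completed sum of the translates $Q_k=U^kQ$. Replace each indecomposable summand of $Q$ by the translate whose least $i$-coordinate is zero. Then $Q_k$ and $Q_l$ have no common indecomposable summand for $k\ne l$, so every map between them lies in the radical.

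Let $f:C^\infty\to E^\infty$ be the isomorphism constructed above. Let $f'$ be the $U$-equivariant extension of $f|_Q$, and put $\theta=f^{-1}f'$. On $Q_k$ we have $f'=U^kfU^{-k}$, so $\theta|_{Q_k}$ has a left inverse $\pi$. Thus
$$\mathrm{id}_{Q_k}=\sum_l\pi|_{Q_l}\circ\theta_{lk},$$
where $\theta_{lk}:Q_k\to Q_l$ are the components of $\theta$. The sum is finite, because filtered maps between distant translates exist in only one direction. The terms with $l\ne k$ lie in the radical, so $\theta_{kk}$ is invertible.

It follows that the block of $\theta$ on any finite sum of the $Q_k$ is invertible. Hence $\theta$ is invertible on the associated graded complex, and therefore invertible. So $f'$ is an equivariant isomorphism. The passage to reduced models was already equivariant. ∎

## 6. Further questions

**Equivariance in general.** Does Theorem 0.5 hold for every knot? Grid complexes carry an extra grading, and as a result they see $C^\infty$ only as a bi-filtered complex. To detect the identification between its translates by this method, one would need test knots whose complexes admit no such grading.

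**A geometric equivalence.** Our equivalence is not canonical. For the binding of an open book, it would be interesting to know whether it can be realised by the map $\Phi^+$ of [CGH3].

**Links and integer coefficients.** Spano's conjecture is also stated for links, where one would attach test knots to each component. Over $\mathbb Z$ the Krull-Schmidt arguments of Sections 3 and 5 are unavailable.

## References

[ABI07] L. Avramov, R.-O. Buchweitz and S. Iyengar, *Class and rank of differential modules*, Invent. Math. 169 (2007).

[AP10] Y. Ai and T. Peters, *The twisted Floer homology of torus bundles*, arXiv:0806.3487.

[Bo89] K. Bongartz, *A generalization of a theorem of M. Auslander*, Bull. London Math. Soc. 21 (1989).

[Br18] T. Brown, *Embedded contact knot homology and a surgery formula*, PhD thesis, Cambridge, 2018, arXiv:1902.03688.

[CGH0] V. Colin, P. Ghiggini and K. Honda, *Embedded contact homology and open book decompositions*, with an appendix joint with Y. Yao, arXiv:1008.2734.

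[CGH1] V. Colin, P. Ghiggini and K. Honda, *The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions I*, arXiv:1208.1074.

[CGH3] V. Colin, P. Ghiggini and K. Honda, *The equivalence of Heegaard Floer homology and embedded contact homology III: from hat to plus*, arXiv:1208.1526.

[CGH24] V. Colin, P. Ghiggini and K. Honda, *Sutured Heegaard Floer and embedded contact homologies are isomorphic*, arXiv:2403.16492.

[CGHH11] V. Colin, P. Ghiggini, K. Honda and M. Hutchings, *Sutures and contact homology I*, Geom. Topol. 15 (2011).

[Fi09] E. Fink, *On the twisted Floer homology of mapping tori of periodic diffeomorphisms*, arXiv:0910.2010.

[GG82] R. Gordon and E. Green, *Graded Artin algebras*, J. Algebra 76 (1982).

[GS22] P. Ghiggini and G. Spano, *Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms*, arXiv:2201.12411.

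[He11] M. Hedden, *On Floer homology and the Berge conjecture on knots admitting lens space surgeries*, arXiv:0710.0357.

[HS05] M. Hutchings and M. Sullivan, *The periodic Floer homology of a Dehn twist*, Algebr. Geom. Topol. 5 (2005).

[HT13] M. Hutchings and C. H. Taubes, *Proof of the Arnold chord conjecture in three dimensions II*, Geom. Topol. 17 (2013).

[Hu14] M. Hutchings, *Lecture notes on embedded contact homology*, arXiv:1303.5789.

[KS13] Ç. Kutluhan and S. Sivek, *Sutured ECH is a natural invariant*, with an appendix by C. H. Taubes, arXiv:1312.3600.

[Le13] Y. Lekili, *Heegaard Floer homology of broken fibrations over the circle*, arXiv:0903.1773.

[Ni22] Y. Ni, *Knot Floer homology and fixed points*, preprint, 2022.

[OS04a] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[OS04b] P. Ozsváth and Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004).

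[OS05] P. Ozsváth and Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005).

[OS11] P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011).

[Pe13] I. Petkova, *Cables of thin knots and bordered Heegaard Floer homology*, Quantum Topol. 4 (2013).

[Ra07] J. Rasmussen, *Lens space surgeries and L-space homology spheres*, preprint, 2007.

[Sp17] G. Spano, *A categorification of the Alexander polynomial in embedded contact homology*, arXiv:1410.5081.

[Ta10] C. H. Taubes, *Embedded contact homology and Seiberg-Witten Floer cohomology I–V*, Geom. Topol. 14 (2010).

[We10] C. Wendl, *Automatic transversality and orbifolds of punctured holomorphic curves in dimension four*, Comment. Math. Helv. 85 (2010).
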